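\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\C{\mathbb C}
\def\id{{\rm id}}\def\ep{\varepsilon}\def\pa{\partial}
\def\EE{\mathcal E}\def\A{\mathcal A}
\def\bu{$\bullet$\ }

\begin{document}

\begin{center}
{\LARGE On the Lyapunov Stability of Periodic Orbits of\\[2mm]
the Elliptic Sitnikov Problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Whether an elliptic periodic solution is Lyapunov stable depends on its Birkhoff coefficients, which can seldom be computed. We show that in analytic one-parameter families of area-preserving maps the computation can be avoided. An elliptic fixed point with nonconstant multipliers is stable outside a discrete set of parameters, and continuation to an integrable member of the family excludes constant multipliers. It follows that, for all but countably many eccentricities $e\in(0,1)$, every elliptic periodic solution of the Sitnikov problem, of any period, is Lyapunov stable. The same conclusion is obtained for the standard map, and for the planar circular restricted three-body problem below the first critical energy. By a second continuation, to the collision limit $e=1$, we prove that every resonance of the circular Sitnikov problem breaks up. Hence Lyapunov stable $(m,p)$-periodic solutions exist at small eccentricity for all admissible frequencies $(m,p)$. There are also infinitely many stable subharmonics for all but countably many of the eccentricities at which the equilibrium is elliptic.
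\end{abstract}

\section{Introduction}

In the elliptic Sitnikov problem $(S_e)$, two equal primaries describe Keplerian ellipses of eccentricity $e\in[0,1)$, and a massless body moves on the axis through their center of mass perpendicular to their plane. Its height obeys the $2\pi$-periodic Newtonian equation \eqref{se}, which is autonomous for $e=0$. A $2m\pi$-periodic solution is \emph{elliptic} if the trace of the $2m\pi$-periodic Poincar\'e matrix of its linearization lies in $(-2,2)$. It is \emph{$(m,p)$-periodic} if it has exactly $2p$ zeros per period.

The earlier work closest to this paper concerns three topics.

\bu {\bf Existence of periodic orbits:} The circular problem has $(m,p)$-periodic solutions exactly when $p/m<\sqrt8$. The odd and the even ones continue to families $\phi_{m,p}(t,e)$ and $\varphi_{m,p}(t,e)$ for $e>0$. See \cite{BLO,LO,O16}.

\bu {\bf Linearized stability:} These families were studied through Hill's equations in \cite{GNR,ZCC}. Cen, Cheng, Huang and Zhang \cite{CCHZ} proved that $\phi_{2p,p}$ is hyperbolic and $\varphi_{2p,p}$ is elliptic for small $e>0$. Their conjecture on the frequencies $(2np,p)$ was proved in \cite{CLZ}. For all other frequencies the derivative of the trace at $e=0$ vanishes \cite{CCHZ}, and the first order gives no information.

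\bu {\bf Lyapunov stability:} Ellipticity does not imply stability, even for analytic maps and irrational rotation numbers \cite{B}. For the equilibrium of $(S_e)$ the question is settled by the third approximation \cite{O96,LO}. Garrido, Mart\'in and Paradela \cite{GMP} obtain elliptic islands far from the origin for a residual subset of some open set of eccentricities. In general, R\"ussmann's theorem \cite{R} gives stability under the Bruno condition, hence for almost every parameter on a branch whose multipliers are known to vary. Ortega \cite{O13} obtained stable solutions of the pendulum for almost every forcing. The set left out by an arithmetic condition is residual, so this approach never gives an interval of stable parameters.

Our aim is to decide Lyapunov stability with no restriction on the period, the symmetry or the size of $e$. The method applies to equations
\begin{equation}\label{xe}
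\ddot x+F(x,t,e)=0,
\end{equation}
where $F$ is real-analytic on $\R^2\times\Lambda$, $\Lambda\ni0$ is an open interval, and
\begin{equation}\label{hyp}
\left\{\begin{array}{l}
F(x,t+2\pi,e)\equiv F(x,t,e),\qquad F(x,t,0)\equiv f(x),\\
xF(x,t,e)>0\ \mbox{ for }x\ne0,\\
F\mbox{ is bounded when $e$ stays in a compact subset of }\Lambda.
\end{array}\right.
\end{equation}
A periodic solution is of \emph{twist type} if one of its Birkhoff coefficients is defined and nonzero. It is then surrounded by invariant tori and is Lyapunov stable. The main result for $(S_e)$ is the following.

\begin{Theorem}\label{M1}
For each $m\in\N$ there is a set $\EE_m\subset[0,1)$, without accumulation points in $[0,1)$, such that for $e\notin\EE_m$ every elliptic $2m\pi$-periodic solution of $(S_e)$ is of twist type.

Consequently, for all but countably many $e\in(0,1)$, all elliptic periodic solutions of $(S_e)$, of all periods, are Lyapunov stable.
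\end{Theorem}

In particular, any family of $2m\pi$-periodic solutions which is elliptic for all small $e>0$, such as $\varphi_{2p,p}$, is Lyapunov stable for all small $e>0$. The second result produces stable solutions where no linearized information was available.

\begin{Theorem}\label{M2}
{\rm (i)} Let $m,p\in\N$ be arbitrary with $p/m<\sqrt8$. For every sufficiently small $e>0$, $(S_e)$ has a Lyapunov stable $(m,p)$-periodic solution and an unstable one.

{\rm (ii)} For all but countably many of the $e\in(0,1)$ at which the equilibrium is elliptic, and for every sufficiently large prime $m$ (depending on $e$), $(S_e)$ has a Lyapunov stable solution of minimal period $2m\pi$. These solutions tend uniformly to $0$ as $m\to\infty$.
\end{Theorem}

The last assertion of Theorem \ref{M1} also holds for the standard map, and for the planar circular restricted three-body problem with any mass ratio below the first critical energy. See Theorem \ref{other}. Such a property is familiar for generic systems. We know of no earlier proof of it for any of these three classical families.

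The paper is arranged as follows. In \S\ref{local} we prove a dichotomy for analytic families of elliptic fixed points, Theorem \ref{dich}. In \S\ref{crit} it is combined with global continuation to give a stability criterion, Theorem \ref{glob}. In \S\ref{sit} we apply the criterion to $(S_e)$, show in Theorem \ref{break} that all resonances break up, and prove Theorems \ref{M1} and \ref{M2}.

The exceptional sets are not computed, and Theorem \ref{M2}(i) does not say which of the solutions is the stable one. These points are discussed in \S\ref{end}.

\section{Fixed Points of Analytic Area-Preserving Maps}\label{local}

\subsection{Birkhoff coefficients in a family}

Let $f$ be a real-analytic area-preserving map near an elliptic fixed point $0\in\R^2=\C$. In suitable linear coordinates its linear part is a rotation $R_\alpha$. Put $\lambda=\exp(i\alpha)$, and call $\alpha$ \emph{$d$-nonresonant} if $\lambda^\ell\ne1$ for $1\le\ell\le d$. If $\alpha$ is $(d+1)$-nonresonant, an analytic area-preserving change of variables gives the Birkhoff normal form
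\begin{equation}\label{bnf}
f(z)=z\exp\Big(i\alpha+i\sum_{3\le 2j+1\le d}\beta_j|z|^{2j}\Big)+O(|z|^{d+1}).
\end{equation}
The point is of twist type if, for some $j$, $\alpha$ is $(2j+2)$-nonresonant and $\beta_j\ne0$. By Moser's theorem it is then stable \cite[\S\S23, 34]{SM}.

Now let $f_\alpha$ be a family of such maps with linear parts $R_\alpha$, jointly analytic in $(z,\alpha)$. Here $\alpha$ ranges over an open interval $\Delta$ disjoint from $\pi\Z$. Each $\beta_j$ is obtained from Taylor coefficients by polynomial operations and finitely many divisions by $\lambda^\ell-1$, so it is meromorphic on $\Delta$.

\begin{Theorem}\label{dich}
One of the following holds.

{\rm (i)} Some $\beta_j$ is not identically zero. Then $0$ is of twist type for all $\alpha$ outside a discrete subset of $\Delta$.

{\rm (ii)} For every $\alpha\in\Delta$, $f_\alpha$ is holomorphically conjugate to $R_\alpha$ near $0\in\C^2$. Then $0$ is stable for every $\alpha\in\Delta$.
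\end{Theorem}

The theorem is the combination of Lemmas \ref{per} and \ref{lin} below. The behavior of Birkhoff coefficients near a resonance was studied in \cite{Mo,OP}. The non-isochronicity of homogeneous perturbations of the harmonic oscillator, used in the first lemma, is known \cite{CD}. The second lemma joins an iteration of the kind used in \cite{R} with the maximum principle in the parameter, for which compare \cite{PM}.

\begin{Lemma}\label{per}
If all $\beta_j$ vanish identically, then $f_\alpha^q=\id$ whenever $q\in\N$ and $q\alpha\in2\pi\Z$.
\end{Lemma}

\begin{proof}
Suppose that $q\alpha_0\in2\pi\Z$ and $f^q_{\alpha_0}\ne\id$. Since area is preserved,
\[
f^q_{\alpha_0}(z)=z+X_G(z)+O(|z|^k),
\]
where $X_G$ is the Hamiltonian field of a real homogeneous polynomial $G\ne0$ of degree $k\ge3$. Signs are chosen so that $|z|^2/2$ generates the rotations $R_t$.

Put $\delta=2\pi/n$, $\alpha_n=\alpha_0+\delta/q$ and $g_n=f_{\alpha_n}^q$. The number $\alpha_n$ is $(n-1)$-nonresonant and $qn\alpha_n\in2\pi\Z$. Hence \eqref{bnf} gives
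\begin{equation}\label{jet}
g_n^n(z)=z+O(|z|^{n-1}).
\end{equation}
On the other hand, $g_n(z)=R_\delta z+X_G(z)+O(|z|^k)+O(\delta|z|^2)$. With $\ep^{k-2}=\delta$ and $H=|z|^2/2+G$, this reads
\[
\ep^{-1}g_n(\ep z)=z+\delta\big(X_H(z)+O(\ep)\big)
\]
uniformly on bounded subsets of $\C^2$. By the convergence of Euler's method, $\ep^{-1}g_n^n(\ep z)$ tends to the time-$2\pi$ map of $X_H$, uniformly on a small complex ball. By \eqref{jet} that map is the identity. So all small orbits of $H$ have period $2\pi$, and the area $A(h)$ enclosed by the small oval $H=h$ equals $2\pi h$.

In the variables $z=\sqrt{2J}\exp(i\theta)$ we have $H=J+J^{k/2}\kappa(\theta)$ with $\kappa\not\equiv0$. Solving $H=h$ for $J$, with $\nu=h^{k/2-1}$, we find
\[
\frac{A(h)}h=2\pi-\nu\int_0^{2\pi}\kappa\,d\theta+\frac k2\nu^2\int_0^{2\pi}\kappa^2\,d\theta+O(\nu^3).
\]
The coefficient of $\nu^2$ is positive, a contradiction.
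\end{proof}

\subsection{Linearization without arithmetic conditions}

\begin{Lemma}\label{lin}
If $f_\alpha^q=\id$ whenever $q\alpha\in2\pi\Z$, then every $f_\alpha$ is holomorphically linearizable.
\end{Lemma}

\begin{proof}
Fix $\alpha_*\in\Delta$. Use coordinates on $\C^2$, with the maximum norm, in which the linear part is $L={\rm diag}(\lambda,\lambda^{-1})$. Take $\delta<1/3$ so small that the family is holomorphic for complex $|\alpha-\alpha_*|<\delta$, the real points of this disc being in $\Delta$. Put $\delta_n=2^{-n}\delta$ and $D_n=\{|\alpha-\alpha_*|<\delta_n\}$.

\emph{One step.} Let $N=2^n$. Suppose that the family has been conjugated, holomorphically in $\alpha\in D_n$, to $f=L+g$ with $g=O(|z|^{N+1})$. The operator $h\mapsto h\circ L-Lh$ multiplies a vector monomial of degree at most $2N$ by $\lambda^{\pm1}(\lambda^\ell-1)$, where $|\ell|\le2N+1$. If $q\alpha\in2\pi\Z$, then
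\[
\id=f^q=\id+\sum_{s=0}^{q-1}L^{q-1-s}g\circ L^s+O(|z|^{2N+1}).
\]
So the coefficient in $g$ of such a monomial vanishes at every $\alpha\in2\pi\mathbb Q$ with $\lambda^\ell=1$. For $\ell=0$ it therefore vanishes identically. For $\ell\ne0$ it vanishes at all zeros of $\lambda^\ell-1$, and these zeros are simple. Hence
\[
h\circ L-Lh=(\mbox{Taylor polynomial of $g$ of degree $2N$})
\]
has a polynomial solution $h$, without monomials with $\ell=0$, which is holomorphic in $\alpha\in D_n$. Then
\[
f_+:=(\id+h)^{-1}\circ f\circ(\id+h)=L+O(|z|^{2N+1}).
\]

The zeros of $\lambda^\ell-1$ are more than $6\delta_n$ apart. Thus some circle around $\alpha_*$, of radius in $[\delta_{n+1},\delta_n)$, stays at distance at least $\delta_n/8$ from them. On it $|\lambda^\ell-1|\ge c\delta_n$. By the maximum principle, each coefficient of $h$ is bounded on $D_{n+1}$ by $C2^n$ times the supremum on $D_n$ of the corresponding coefficient of $g$. Here $C$ depends only on $\delta$.

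\emph{Convergence.} Suppose that $|g|\le1$ for $|z|<r_n$ and $\alpha\in D_n$, where $r_n\in[1/2,1]$. Put $\eta=n^{-2}$. The Schwarz lemma and Cauchy's estimates give
\[
|g|,\ |h|\le\ep_n:=C8^n\exp(-2^n/n^2)\qquad\mbox{for }|z|<r_n\exp(-\eta),\quad\alpha\in D_{n+1}.
\]
For $n\ge n_0(\delta)$ the ratio $\ep_n/\eta$ is as small as we wish, and $\|L\|\le\exp\eta$. Then $f_+$ is defined for $|z|<r_{n+1}:=r_n\exp(-6\eta)$, and there $|f_+-L|\le C\ep_n\le1$.

Increase $n_0$ so that $\sum_{n\ge n_0}6n^{-2}<\log2$. Perform the first $n_0$ steps on $D_0$ without estimates, and dilate $z$ so that the inductive hypothesis holds with $r_{n_0}=1$. The induction then continues for all $n$. Since $\sum\ep_n<\infty$, the compositions of the maps $\id+h$ converge at $\alpha=\alpha_*$, near $z=0$, to a holomorphic map tangent to the identity. It conjugates $f_{\alpha_*}$ to $L$.
\end{proof}

\subsection{Fixed points on a resonant curve}

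The next lemma is needed only for Theorem \ref{M2}. Its degenerate case is contained in a theorem of Sim\'o \cite{Si}, and we include a short proof.

\begin{Lemma}\label{curve}
Let $f:(\theta,I)\mapsto(\theta_1,I_1)$ be analytic and area-preserving near an analytic graph $I=V(\theta)$. Suppose that
\[
f(\theta,V(\theta))=(\theta,V(\theta)+w(\theta)),\qquad w\not\equiv0,
\]
and that $B:=\pa\theta_1/\pa I>0$ and $|Bw'|<4$ on the graph. Let $\theta_*$ be a zero of $w$. If $w$ changes from positive to negative at $\theta_*$, the corresponding fixed point is elliptic or stable. Otherwise it is unstable.
\end{Lemma}

\begin{proof}
Take $\theta_*=0$ and $y=I-V(\theta)$. Then
\[
\theta_1=\theta+y\,b(\theta,y),\qquad y_1=w(\theta)+y\,c(\theta,y),
\]
with $b(\theta,0)=B$. Area preservation gives $c(\theta,0)=1+Bw'$. So the trace at the fixed point is $2+Bw'(0)$.

In the first case $w=-\gamma\theta^{2k-1}+\cdots$ with $\gamma>0$. If $k=1$ the point is elliptic. If $k\ge2$, put $\theta=\ep X$, $y=\ep^kY$ and $\delta=\ep^{k-1}$. The map becomes
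\[
X_1=X+\delta\big(B(0)Y+O(\ep)\big),\qquad Y_1=Y+\delta\big(-\gamma X^{2k-1}+O(\ep)\big).
\]
In action-angle variables of $B(0)Y^2/2+\gamma X^{2k}/(2k)$, on a fixed annulus, this is
\[
(\psi,J)\mapsto\big(\psi+\delta(\omega(J)+O(\ep)),\ J+\delta\,O(\ep)\big),\qquad\omega'\ne0.
\]
The errors are analytic on a fixed complex domain, and closed curves around the fixed point meet their images. Moser's small twist theorem \cite[\S34]{SM}, whose smallness condition is independent of $\delta$, gives an invariant curve for every small $\ep$. So the point is stable.

In the remaining case $w>0$ just to the right of $0$, or $w<0$ just to the left. The two possibilities are symmetric, so assume the first. Then $c>0$ near the origin. An orbit starting in the quadrant $\theta,y>0$ remains in it, with $\theta$ increasing, as long as it stays in a small neighborhood of the origin. If it never left, it would converge to a small positive zero of $w$, and there is none.
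\end{proof}

\section{A Stability Criterion for Elliptic Periodic Solutions}\label{crit}

\subsection{Continuation of elliptic fixed points}

Let $M$ be an analytic surface with an analytic area form. Let $P_e:M\to M$, $e\in\Lambda$, be a jointly analytic family of area-preserving maps. An elliptic fixed point will be called \emph{rigid} if it lies on an analytic branch of fixed points which is defined on the whole interval $\Lambda$ and has constant trace.

\begin{Theorem}\label{glob}
Suppose that the set $\{(e,z):P_e(z)=z\}$ is compact over each compact subset of $\Lambda$. Then there is a set $\EE\subset\Lambda$, without accumulation points in $\Lambda$, such that for $e\notin\EE$ every elliptic fixed point of $P_e$ which is not rigid is stable. If no iterate of any $P_e$ is the identity on an open set, these points are of twist type.
\end{Theorem}

\begin{proof}
We use that a relatively compact semianalytic set has finitely many components, each of them semianalytic \cite{BM}. Let $\Lambda'$ be an open interval with compact closure in $\Lambda$. The elliptic fixed points over $\Lambda'$ form such a set. By the Implicit Function Theorem, each component is an analytic graph over an interval.

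Suppose that the trace is constant on a component, and continue the branch as far as possible with this trace. At an endpoint inside $\Lambda$, compactness would give a limiting fixed point with the same trace. As the trace is not $2$, the branch would extend beyond it, and its trace would remain constant by analyticity. So the branch is defined on $\Lambda$ and consists of rigid points.

On any other component, the critical points of the trace form a discrete semianalytic set, hence a finite one. Remove them. On each of the finitely many remaining arcs the rotation angle $\alpha$ is an analytic parameter. In area-preserving coordinates depending analytically on $\alpha$, Theorem \ref{dich} applies.

In case (ii) all points of the arc are stable, and some iterate of some $P_e$ is the identity on an open set. In case (i), choose $j$ with $\beta_j\not\equiv0$. A point of the arc is of twist type unless $\alpha$ fails to be $(2j+2)$-nonresonant or the $(2j+1)$-jet is linearizable. These exceptions form a discrete subset of the arc. By the Tarski--Seidenberg theorem they are described by a semialgebraic condition on the jet. So they form a relatively compact semianalytic set, which must be finite.
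\end{proof}

\subsection{The criterion for Newtonian equations}

\begin{Corollary}\label{newt}
Assume \eqref{hyp} and fix $m\in\N$. For $e$ outside a set without accumulation points in $\Lambda$, every nonzero elliptic $2m\pi$-periodic solution of Eq.~\eqref{xe} is of twist type. The zero solution may be included if its trace is not constant in $e$.
\end{Corollary}

\begin{proof}
Solutions are global, so the time-$2m\pi$ map is an analytic area-preserving map of $\R^2$. If $x$ is $2m\pi$-periodic, then $\dot x$ vanishes somewhere, and so does $x$ by the sign condition. Hence $|F|\le C$ implies $|\dot x|\le2m\pi C$ and $|x|\le(2m\pi)^2C$. This gives the compactness required in Theorem \ref{glob}. Applied to multiples of $m$, it shows that no iterate is the identity on $\R^2$, nor, by analyticity, on an open set.

At $e=0$ a nonconstant periodic solution has trace $2$, because $\dot x$ solves its linearization. So a rigid branch passes through the origin at $e=0$. By uniqueness of the continuation it is the zero solution for all $e$.
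\end{proof}

\subsection{Two further applications}

Consider the planar circular restricted three-body problem in rotating coordinates, with any mass ratio. For an energy $c$ below the first critical value $H(L_1)$, let $\Sigma_c$ be the bounded component of the energy level around one of the primaries, with collisions regularized.

\begin{Theorem}\label{other}
{\rm (i)} For all but countably many $k\in\R$, every elliptic periodic orbit of the standard map $(x,y)\mapsto(x+y+k\sin x,\ y+k\sin x)$ of the torus is stable.

{\rm (ii)} For every mass ratio and all but countably many $c<H(L_1)$, every elliptic periodic orbit in $\Sigma_c$ is orbitally Lyapunov stable in $\Sigma_c$.
\end{Theorem}

\begin{proof}
(i) At $k=0$ all periodic points have trace $2$, so no iterate has rigid points. Apply Theorem \ref{glob} to each iterate.

(ii) Put the primary, of mass $m_0$, at the origin. With $q,p\in\C$,
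\[
H=\tfrac12|p|^2-{\rm Im}(\bar qp)-m_0/|q|+R(q),
\]
where $R$ is analytic away from the other primary. Write $c=-1/(2\ep^2)$ and use the scaled Levi-Civita variables $q=\ep^2u^2$, $p=v/(2\ep\bar u)$. Modulo $(u,v)\mapsto-(u,v)$, the surface $\Sigma_c$ is a compact regular component of the zero level of
\[
H_\ep=\ep^2|u|^2(H-c)=\tfrac18|v|^2+\tfrac12|u|^2-m_0-\tfrac12\ep^3|u|^2\,{\rm Im}(\bar uv)+\ep^2|u|^2R(\ep^2u^2).
\]
This family is analytic up to $\ep=0$, where all orbits are closed and all multipliers equal $1$.

By \cite{AFKP}, every $\Sigma_c$ with $c<H(L_1)$ is of contact type, and so is the limiting ellipsoid. Thus, locally in $\ep$, there is a primitive $\sigma$ of the symplectic form which is positive on the Hamiltonian field along these surfaces. On a branch of closed orbits of period $T(\ep)$, the action $a(\ep)=\oint\sigma$ is therefore comparable to $T(\ep)$. Moreover,
\[
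|a'(\ep)|=\Big|\oint\pa_\ep H_\ep\,dt\Big|\le CT(\ep).
\]
By Gronwall's inequality the period stays bounded on compact intervals of $\ep$.

As in the proof of Theorem \ref{glob}, an elliptic branch with constant trace would now continue to $\ep=0$, which is impossible. The elliptic orbits are covered by countably many local analytic branches. On each of them the trace has only countably many critical points. Between these, Theorem \ref{dich} applies to the return map.
\end{proof}

\section{Stability Results for the Elliptic Sitnikov Problem}\label{sit}

\subsection{The equation and its equilibrium}

In the units of \cite{CCHZ}, problem $(S_e)$ is
\begin{equation}\label{se}
\ddot x+\frac{x}{(x^2+r^2)^{3/2}}=0,\qquad r=r(t,e)=\tfrac12(1-e\cos u),\qquad u-e\sin u=t.
\end{equation}
It satisfies \eqref{hyp} with $\Lambda=(-1,1)$. Let $\rho(e)$ be the rotation number of the linearization at the equilibrium,
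\begin{equation}\label{le}
\ddot y+r^{-3}y=0.
\end{equation}
Thus a nonzero solution of \eqref{le} has $\rho T/\pi+O(1)$ zeros in $[0,T]$. The function $\rho$ is continuous, $\rho(0)=\sqrt8$, and the equilibrium is elliptic exactly when $2\rho\notin\Z$.

The monotonicity in the next lemma is due to Hu, Liu, Ou, Qiao and Salom\~ao \cite[Theorem 1.1]{HLOQS}. We give a direct proof, which also yields the strict inequality.

\begin{Lemma}\label{rho}
If $e\in(0,1)$ and the equilibrium is elliptic, then $\rho'(e)>0$. Hence $\rho$ is nondecreasing on $[0,1)$.
\end{Lemma}

\begin{proof}
With the true anomaly $\theta$ as time and $Y=y/r$, Eq.~\eqref{le} becomes $Y''+QY=0$, where $Q=1+7/D$ and $D=1+e\cos\theta$. Let $\Psi$ be a Floquet solution with ${\rm Im}(\bar\Psi\Psi')=1$. The function $\Phi=|\Psi|^2$ is positive and $2\pi$-periodic, and the usual perturbation formula reads
\[
\rho'(e)=\frac1{4\pi}\int_0^{2\pi}\Phi\,\pa_eQ\,d\theta=-\frac7{4\pi}\int_0^{2\pi}\frac{\Phi\cos\theta}{D^2}\,d\theta.
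\]
Multiply the identity $\Phi'''+4Q\Phi'+2Q'\Phi=0$ by $\sin\theta$ and integrate by parts. The result is
\[
31\int_0^{2\pi}\frac{\Phi\cos\theta}{D^2}\,d\theta=-e\int_0^{2\pi}\frac{\Phi}{D^2}\Big((34+3e\cos\theta)\cos^2\theta+14\sin^2\theta\Big)d\theta<0.
\]
So $\rho'>0$. Consequently $\rho$ cannot cross downwards any level outside $\frac12\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M1}]
The trace of the equilibrium over $2m\pi$ is $2\cos(2m\pi\rho(e))$ near $e=0$, and is not constant by Lemma \ref{rho}. Apply Corollary \ref{newt}.
\end{proof}

\subsection{The action between consecutive zeros}

We now allow $e\in(-1,1]$. For $e=1$ the primaries collide at the times $2\pi\Z$, and
\begin{equation}\label{coll}
\ddot r=-\frac1{8r^2},\qquad r\sim\gamma|t|^{2/3},\qquad\dot r=O(|t|^{-1/3})\quad(t\to0),\qquad\gamma^3=\frac9{16}.
\end{equation}
Since $dt/r=2\,du$, the integral of $1/r$ over a period is $4\pi$ for all $e$. By Scheff\'e's lemma, $1/r$ depends continuously on $e\in(-1,1]$ in $L^1_{\rm loc}$.

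Put $U(x,r)=(x^2+r^2)^{-1/2}$. One checks that $0\le\pa U/\pa(1/r)\le1$. For $t_0\le t_1$ define
\[
\A(x)=\int_{t_0}^{t_1}\Big(\frac1r-U(x,r)-\frac{\dot x^2}2\Big)dt,\qquad K_e(t_0,t_1)=\max_{x\in H^1_0(t_0,t_1)}\A(x)\ge0.
\]
The maximum exists by the direct method. The convexity in $x^2$ used below is classical for sublinear problems \cite{BO}.

\begin{Lemma}\label{K}
{\rm (i)} There is exactly one nonnegative maximizer $x_{t_0,t_1}$. Extended by zero, it is nondecreasing with respect to the interval. The function $K$ is continuous in $(t_0,t_1,e)$, including $e=1$.

{\rm (ii)} Let $|e|<1$. Then $K_e(t_0,t_1)>0$ if and only if $t_0,t_1$ are consecutive zeros of a nonzero solution of \eqref{se}. On $[t_0,t_1]$ that solution is $\pm x_{t_0,t_1}$.

{\rm (iii)} Let $|e|<1$ and $I_j(t_0,t_1)=\frac12\dot x_{t_0,t_1}(t_j)^2$. Then $K_e$ is $C^1$, with
\begin{equation}\label{dK}
\pa K_e/\pa t_0=-I_0,\qquad\pa K_e/\pa t_1=I_1.
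\end{equation}
Both $I_j$ are nondecreasing with respect to the interval. Where $K>0$, it is analytic in $(t_0,t_1,e)$ and $\pa^2K/\pa t_0\pa t_1<0$.
\end{Lemma}

\begin{proof}
(i) We have $\A(|x|)=\A(x)$. Also
\[
\A\Big(\sqrt{(x^2+y^2)/2}\,\Big)\ge\frac{\A(x)+\A(y)}2,
\]
with equality only if $x^2=y^2$, because $U$ is strictly convex in $x^2$. This gives uniqueness. For the nonnegative maximizers $x,y$ on two nested intervals,
\[
\A(\min(x,y))+\A(\max(x,y))=\A(x)+\A(y).
\]
So the minimum and the maximum are again maximizers, and uniqueness gives the ordering. Continuity is standard for $e<1$. It extends to $e=1$ because $|K_e-K_1|\le\int_{t_0}^{t_1}|r(t,e)^{-1}-r(t,1)^{-1}|\,dt$.

(ii) A nonnegative maximizer solves \eqref{se}, so it is zero or positive inside. Conversely, let $x$ be a solution which is positive between its zeros $t_0,t_1$, and put $G=(x^2+r^2)^{-3/2}$. Since $\ddot x+Gx=0$, the form $\int(\dot y^2-Gy^2)\,dt$ is nonnegative on $H^1_0$ and vanishes at $x$. The convexity of $U$ in $x^2$ gives
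\[
\A(y)\le\A(x)-\tfrac12\int(\dot y^2-Gy^2)\,dt\le\A(x).
\]
Thus $x$ is the maximizer, and $K_e>\A(0)=0$ by uniqueness.

(iii) The coefficient of the linearization along $x$ is smaller than $G$ inside the interval. By Sturm's theorem, its solution with $\psi(t_0)=0$, $\dot\psi(t_0)=1$ is positive on $(t_0,t_1]$. So $t_1$ is an analytic function of $(t_0,\dot x(t_0),e)$, with
\[
\pa t_1/\pa\dot x(t_0)=-\psi(t_1)/\dot x(t_1)>0.
\]
This gives analyticity where $K>0$. There \eqref{dK} is the first variation formula, and the sign of the mixed derivative follows. At the boundary of $\{K>0\}$ the maximizers tend to $0$ in $C^1$, by uniqueness. So $K_e$ is $C^1$ and \eqref{dK} holds everywhere. The monotonicity of $I_j$ follows from (i).
\end{proof}

By \eqref{dK}, the \emph{successor map} $S:(t_0,I_0)\mapsto(t_1,I_1)$ preserves area. An $(m,p)$-periodic solution corresponds to a fixed point of $S^{2p}-(2m\pi,0)$. The two have the same trace and the same stability, since this map and the time-$2m\pi$ map are return maps of the same closed orbit in the extended phase space.

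Fix $m,p\in\N$. A \emph{partition} is a nondecreasing sequence $(t_j)_{j\in\Z}$ with $t_{j+2p}=t_j+2m\pi$. Its \emph{cost} is $\sum_{j=0}^{2p-1}K_e(t_j,t_{j+1})$. Define
\[
W(t,e)=W_{m,p}(t,e):=\mbox{the least cost of a partition with }t_0=t.
\]
This function is continuous on $\R\times(-1,1]$ and $2\pi$-periodic in $t$. We call $e$ \emph{$(m,p)$-degenerate} if $W(\cdot,e)$ is constant. In that case any partition attaining $W(t,e)$ is \emph{minimal}, that is, it has the least cost among all partitions.

The next two lemmas adapt standard arguments of Aubry--Mather theory \cite{Ba}.

\begin{Lemma}\label{cal}
Let $|e|<1$. Suppose that $S$ has an invariant graph $I=V(t)>0$, analytic and $2\pi$-periodic, on which $S^{2p}(t,I)=(t+2m\pi,I)$. Then $e$ is $(m,p)$-degenerate.
\end{Lemma}

\begin{proof}
On the graph, $S$ acts by an increasing map $t\mapsto g(t)$. Put $E(t,s)=K_e(t,s)-\int_t^sV$. Both partial derivatives of $E$ vanish on the curve $s=g(t)$, so $E$ has a constant value $d$ there. Moreover,
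\[
\pa_tE=I_0(t,g(t))-I_0(t,s)
\]
is nonpositive for $t\le g^{-1}(s)$ and nonnegative for $t\ge g^{-1}(s)$. Hence $E\ge d$. Every partition therefore costs at least $2pd+\int_0^{2m\pi}V$, and each orbit of $g$ attains this bound.
\end{proof}

\begin{Lemma}\label{ana}
Let $e_*\in[0,1)$ be $(m,p)$-degenerate, with $\rho(e_*)>p/m$. Then, for $e$ near $e_*$, $W(t,e)$ is attained by a unique partition, which depends analytically on $(t,e)$. The function $W$ is analytic there, and $V(t):=I_0(t,t_1)>0$ satisfies
\begin{equation}\label{SW}
S^{2p}(t,V(t))=\big(t+2m\pi,\ V(t)+\pa_tW(t,e)\big).
\end{equation}
\end{Lemma}

\begin{proof}
Consider a minimal partition for $e=e_*$. Suppose that its cost is $0$. Then the second variation of $\A$ at $0$ is nonpositive on each arc, so no nonzero solution of \eqref{le} has two zeros in any $[t_j,t_{j+1})$. This gives $\rho\le p/m$, which is excluded.

If some term of the cost vanished, there would thus be a $j$ with $K(t_{j-1},t_j)=0<K(t_j,t_{j+1})$. By \eqref{dK}, moving $t_j$ to the right would lower the cost. So all terms are positive, and
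\begin{equation}\label{EL}
I_1(t_{j-1},t_j)=I_0(t_j,t_{j+1})\qquad\mbox{for all }j.
\end{equation}
In other words, the $t_j$ are the zeros of a solution of \eqref{se}.

Next, two minimal partitions with the same $t_0$ coincide. Indeed, $\pa K/\pa t_0$ is nonincreasing in $t_1$, so their termwise minimum $(s_j)$ and maximum $(s_j')$ are again minimal. By \eqref{EL} and monotonicity,
\[
I_0(t_0,s_1)=I_1(s_{-1},t_0)\ge I_1(s'_{-1},t_0)=I_0(t_0,s'_1)\ge I_0(t_0,s_1).
\]
The two solutions thus have the same speed at $t_0$, and hence the same zeros.

The Hessian of the cost in $(t_0,\dots,t_{2p-1})$ is positive semidefinite at a minimal partition. Its off-diagonal entries are negative for cyclic neighbors and zero otherwise. If $\xi$ is a null vector, so is $(|\xi_j|)$, and then the vanishing of one entry forces that of all. Hence the Hessian with $t_0$ fixed is positive definite.

Uniqueness, compactness and the Implicit Function Theorem now give the analytic dependence for $e$ near $e_*$. Equation \eqref{EL} persists for $0<j<2p$. Together with \eqref{dK} it gives \eqref{SW}.
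\end{proof}

\subsection{The collision limit and the break-up of resonances}

We show that $e=1$ is never degenerate. First we need the shape of a maximizer near a triple collision.

\begin{Lemma}\label{lag}
Let $e=1$, $T>0$ and $x=x_{0,T}$. Then $x>0$ on $(0,\min(T,2\pi))$, and $x/r\to\sqrt3$ as $t\to0+$.
\end{Lemma}

\begin{proof}
On that interval $x$ solves \eqref{se}, so it is positive or identically zero. By \eqref{coll}, $r^{-3}\sim16/(9t^2)$, and $16/9>1/4$. So \eqref{le} is oscillatory as $t\to0+$. If $x$ vanished on the interval, a small bump supported there would increase $\A$. Hence $x$ is positive and concave there.

Put $Z=x/r$ and $\Omega=r^2\dot Z=r\dot x-x\dot r$. We have $x=O(t^{1/2})$ because $x\in H^1_0$, and $0\le\dot x\le x/t$ for small $t$. So $\Omega\to0$ as $t\to0+$. Also
\[
\dot\Omega=\frac Zr\Big(\frac18-(1+Z^2)^{-3/2}\Big),
\]
which has the sign of $Z-\sqrt3$. Thus $|Z-\sqrt3|$ has no positive local maximum, and $Z$ has a limit $Z_0\in[0,\infty]$ as $t\to0+$.

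Suppose that $Z_0\ne\sqrt3$. Then $\Omega$ and $\dot Z$ have the sign of $Z-\sqrt3$ near $0$, which forces $0<Z_0<\infty$. Integration gives $|\Omega|\ge ct^{1/3}$, hence $|\dot Z|\ge c'/t$. This contradicts the finiteness of $Z_0$.
\end{proof}

The next proof is a local deformation in the spirit of Marchal's lemma \cite{Ma}.

\begin{Lemma}\label{one}
For all $m,p\in\N$, the function $W_{m,p}(\cdot,1)$ is not constant.
\end{Lemma}

\begin{proof}
Suppose that it equals a constant $W_*$. Take $\ep_n\downarrow0$ and minimal partitions $\Pi_n$ with $t_0=\ep_n$. Along a subsequence they converge to a minimal partition $\Pi$ with $t_0=0$.

The points of $\Pi$ are distinct. To see this, let $T$ be its first positive point. For small $s>0$, Lemmas \ref{K}(i) and \ref{lag} give
\[
K_1(0,s)+K_1(s,T)<K_1(0,T).
\]
So a repeated point could be moved to $s$, lowering the cost. Hence there is $\sigma\in(0,1)$ such that, for large $n$, $\ep_n$ is the only point of $\Pi_n$ in $[-2\sigma,2\sigma]$.

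Let $\Pi_n'$ be obtained from $\Pi_n$ by moving $\ep_n$ to $0$, periodically. Let $x_n\ge0$ be the $2m\pi$-periodic function made of the maximizers on the arcs of $\Pi'_n$. On $[0,\sigma]$ we have $x_{0,2\sigma}\le x_n\le x_{0,2m\pi}$, and similarly on $[-\sigma,0]$. Since $r$ is even, Lemma \ref{lag} shows that
\begin{equation}\label{unif}
x_n(s)/r(s)\to\sqrt3\quad\mbox{as }s\to0,\mbox{ uniformly in }n.
\end{equation}

Choose a smooth $2m\pi$-periodic function $\chi$, equal to $1$ on $[-\sigma,\sigma]$ and supported in $(-2\sigma,2\sigma)$ modulo $2m\pi$. Put $\tilde x_n(t)=x_n(t-\ep_n\chi(t))$. This function vanishes on $\Pi_n$. Therefore, with $\A$ taken over one period,
\begin{equation}\label{cmp}
\A(\tilde x_n)\le W_*\le\A(x_n).
\end{equation}
The kinetic energies of the $x_n$ are bounded, and $r$ is bounded below for $\sigma/2\le|s|\le2\sigma$. The substitution $s=t-\ep_n\chi(t)$ thus gives
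\[
\A(\tilde x_n)-\A(x_n)=\int_{-\sigma/2}^{\sigma/2}\Big(U(x_n(s),r(s))-U(x_n(s),r(s+\ep_n))\Big)ds+O(\ep_n).
\]

Put $s=\ep_n\xi$. The integrand is at most $|r(s)^{-1}-r(s+\ep_n)^{-1}|$ in absolute value. By \eqref{coll}, after multiplication by $\ep_n^{2/3}$ it is bounded by $C(|\xi|^{-2/3}+|\xi+1|^{-2/3})$ for $|\xi|\le2$, and by $C|\xi|^{-5/3}$ otherwise. By \eqref{unif} and dominated convergence,
\[
\frac{\A(\tilde x_n)-\A(x_n)}{\ep_n^{1/3}}\longrightarrow\frac1\gamma\int_\R\Big(\frac1{2|\xi|^{2/3}}-\frac1{\sqrt{3|\xi|^{4/3}+|\xi+1|^{4/3}}}\Big)d\xi.
\]
Strict convexity gives $(3a+b)^{-1/2}<\frac38a^{-1/2}+\frac18b^{-1/2}$ for positive $a\ne b$. So the last integrand is almost everywhere larger than $\frac18(|\xi|^{-2/3}-|\xi+1|^{-2/3})$, whose integral is $0$. The limit is therefore positive, which contradicts \eqref{cmp}.
\end{proof}

The alternative ``isolated or everything'' in the next proof is that of Arnaud, Massetti and Sorrentino \cite{AMS} for periodic tori of twist maps. Here the second possibility is excluded by Lemma \ref{one}.

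\begin{Theorem}\label{break}
For all $m,p\in\N$, the $(m,p)$-degenerate eccentricities have no accumulation point in $\Lambda_{m,p}:=\{e\in[0,1):\rho(e)>p/m\}$. If $p/m<\sqrt8$, there are only finitely many of them in $[0,1)$.
\end{Theorem}

\begin{proof}
By Lemma \ref{rho}, $\Lambda_{m,p}$ is empty or an interval with right endpoint $1$. It equals $[0,1)$ if $p/m<\sqrt8$. The degenerate set is closed in $[0,1]$ because $W$ is continuous. By Lemma \ref{one} it misses a neighborhood of $1$.

Let $e_*\in\Lambda_{m,p}$ be an accumulation point of this set. By Lemma \ref{ana} and the identity theorem, $\pa_tW\equiv0$ for all $e$ near $e_*$. So the accumulation points form an open and closed subset of $\Lambda_{m,p}$. This subset omits the points near $1$, hence it is empty.
\end{proof}

\subsection{Stable periodic orbits at all frequencies}

Theorem \ref{M2}(i) follows from the next statement, because a nonconstant periodic function has a maximum and a minimum.

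\begin{Theorem}\label{small}
Let $p/m<\sqrt8$ and let $e>0$ be sufficiently small. Then $W_{m,p}(\cdot,e)$ is analytic and nonconstant. Its critical points are the zeros of the $(m,p)$-periodic solutions of $(S_e)$ which are close to those of $(S_0)$. Such a solution is Lyapunov stable if and only if the critical point is a local maximum.
\end{Theorem}

\begin{proof}
The value $e=0$ is degenerate because $(S_0)$ is autonomous. So Lemma \ref{ana} applies for small $e$. By Theorem \ref{break}, $w:=\pa_tW\not\equiv0$ for small $e>0$.

At $e=0$ the graph of $V$ is the circle of $(m,p)$-periodic solutions. On it $B=\pa t_{2p}/\pa I_0=pT'(h)$, where $T(h)$ is the period of $(S_0)$ at energy $h$. One has $T'(h)>0$ by \cite[Theorem C]{BLO}. Hence, for small $e$, $B>0$ and the graph contains all nearby solutions of $t_{2p}=t_0+2m\pi$. By \eqref{SW}, the fixed points are the zeros of $w$.

Since $w'\to0$ uniformly as $e\to0$, Lemma \ref{curve} applies. A local maximum of $W$ gives a solution which is elliptic or stable, and any other critical point gives an unstable one. The elliptic ones are stable by Theorem \ref{M1}, because $\EE_m$ contains no small positive number.
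\end{proof}

\begin{proof}[Proof of Theorem \ref{M2}(ii)]
Exclude the sets $\EE_m$, the $(m,p)$-degenerate points of all the intervals $\Lambda_{m,p}$, and the $e$ at which the equilibrium is elliptic with $\rho(e)$ rational. By Theorem \ref{break} and Lemma \ref{rho}, only countably many values are excluded. Fix any other $e$ with elliptic equilibrium, and let $P$ be the time-$2\pi$ map.

The force in \eqref{se} is $x/r^3-3x^3/(2r^5)+\cdots$. It has no quadratic term and its cubic coefficient has a fixed sign, so $\beta_1\ne0$ \cite{O96}. We follow the proof of Birkhoff's fixed point theorem \cite[\S24]{SM}. In the coordinates of \eqref{bnf} with $d=3$, put $z=\sqrt{2y/m}\exp(i\theta)$ and $\beta=2\beta_1$. For $y$ in a compact subset of $(0,\infty)$ we have, in the $C^1$ norm,
\[
P(\theta,y)=(\theta+\alpha+\beta y/m,\ y)+O(m^{-3/2}),\qquad P^m(\theta,y)=(\theta+m\alpha+\beta y,\ y)+O(m^{-1/2}).
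\]
Changing the sign of $\theta$ if necessary, assume that $\beta>0$. Choose $y_m\in[2,2+2\pi/\beta]$ with $m\alpha+\beta y_m\in2\pi\Z$. In the annulus $|y-y_m|<\min(1,1/\beta)$, the points whose angle is unchanged by $P^m$ form an analytic graph $\Gamma$, which is $C^1$-close to $y=y_m$. On $\Gamma$ the map $P^m$ changes $y$ by a function $w(\theta)$ which is $O(m^{-1/2})$ in $C^1$.

We claim that $w\not\equiv0$ for large $m$. Otherwise $\Gamma$ is the set of fixed points of $P^m$ in the annulus. The maps $P$ and $-\id$ commute with $P^m$ and change $y$ by $o(1)$, so they preserve $\Gamma$. After dilation by $\sqrt m$, the curve $\Gamma$ is $C^1$-close to an ellipse centered at the origin, and the flow for $0\le t\le2\pi$ is $C^1$-close to the linear flow. So at each time $t$ the image of $\Gamma$ meets the half-axis $x=0$, $\dot x>0$ once, transversally.

The intersection points define an analytic $2\pi$-periodic graph $I=V(t)$, which is invariant under $S$ by the symmetry $x\mapsto-x$. All the corresponding solutions are $(m,p)$-periodic with the same $p$. By Lemma \ref{cal}, $e$ is $(m,p)$-degenerate. Sturm comparison with \eqref{le} gives $p/m\le\rho(e)$, and the inequality is strict because $\rho(e)$ is irrational. This contradicts the choice of $e$ and proves the claim.

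The curves $\Gamma$ and $P^m(\Gamma)$ enclose the same area. So $w$ takes both signs, and it has a zero at which it changes from positive to negative. By Lemma \ref{curve} the corresponding solution is elliptic or stable. As $e\notin\EE_m$, it is stable in both cases.

This solution is nonzero and of size $O(m^{-1/2})$ for all time. Any period of it is a period of $r$, hence a multiple of $2\pi$. Since $0$ is an isolated fixed point of $P$, the minimal period is $2m\pi$ when $m$ is a large prime.
\end{proof}

\subsection{Three remarks and a conjecture}\label{end}

1. An exceptional set cannot be avoided in Theorems \ref{dich} and \ref{glob}, because an elliptic point with $\lambda^3=1$ is in general unstable. The proof does not locate the sets $\EE_m$.

2. Theorem \ref{small} applies to $\phi_{m,p}$ and $\varphi_{m,p}$ for all admissible frequencies. To decide which of them is stable, one still has to find the type of the corresponding critical point of $W_{m,p}$. When $m/(2p)\in\N$, this is what the results of \cite{CCHZ,CLZ} provide.

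3. Theorem \ref{M2}(ii) does not cover the instability intervals of the equilibrium. According to the numerical study \cite{MC} these are very short, and the first one lies near $e=0.856$. Theorem \ref{M1} does hold in these intervals.

Hyperbolic solutions are unstable. So for $e\notin\bigcup_m\EE_m$, the linearization decides the Lyapunov stability of every periodic solution whose trace is not $\pm2$. The continuation argument of \S\ref{crit} excludes branches with constant trace $-2$, but not those with constant trace $2$, since these may close up without reaching $e=0$. We expect that they do not exist.

\medskip
\noindent{\bf Conjecture.} For all but countably many $e\in(0,1)$, every periodic solution of $(S_e)$ is either hyperbolic or of twist type.

\end{document}
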